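\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\MB}{\mathcal{MB}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\simp}{\mathrm{sim}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\gl}{\mathrm{gl}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lcm}{lcm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
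\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{thmone}{Theorem \ref{thm:1}}
\newtheorem*{thmtwo}{Theorem \ref{thm:2}}

\title[Localization via the first node]{Localization for Logarithmic Stable Maps via the First Node}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Molcho--Routis virtual localization formula for Kim's space of logarithmic stable maps. The contribution of the expanded targets is found by intersecting with one divisor, with no study of the deformation theory of the corresponding fixed loci.
\end{abstract}

\maketitle

\section{Introduction and Background}

Jun Li's relative stable maps \cite{Li1,Li2} compactify the space of curves in a smooth projective variety $X$ with prescribed tangency to a smooth divisor $D$. To keep curves from falling into $D$, the target is allowed to expand by a chain of $\PP^1$-bundles over $D$. When $T=\CC^*$ acts on $X$ and fixes $D$ pointwise, Graber and Vakil \cite{GV} express the virtual class through fixed maps to $X$ itself and ``rubber'' maps to the chain.

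Kim \cite{Kim} added logarithmic structures to Li's maps and obtained a moduli space with a more manageable obstruction theory. We write $M=M_\Gamma$ for this space, where $\Gamma$ records the genus, class, markings and contact orders. Molcho and Routis \cite{MR}, who denote it by $\mathcal M^{\log}_\Gamma(\mathcal U/\mathcal B)$, proved the following two theorems. The second is their main result.

\begin{thmone}
$M$ is a global quotient, and it has a $T$-equivariant immersion into a smooth Deligne--Mumford stack.
\end{thmone}

\begin{thmtwo}[Log Virtual Localization]
In the localized equivariant Chow group of $M$,
\[
[M]^{\vir}=\frac{[M^{\simp}_\Gamma]^{\vir}}{e(N_\Gamma)}
+\sum_{\Gamma_1,\Gamma_2}\frac{\prod\alpha_i}{d}\;\iota_*
\frac{[M^{\simp}_{\Gamma_1}\times_{D^k}M^\sim_{\Gamma_2}]^{\vir}}
{|\Aut(\Gamma_1,\Gamma_2)|\,\bigl(\frac{w-\psi}{d}\bigr)\,e(N_{\Gamma_1})}.
\]
\end{thmtwo}

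Here $M^{\simp}_\Gamma$ parametrizes the fixed maps with unexpanded target, $N_\Gamma$ is its virtual normal bundle, and $M^\sim$ parametrizes rubber maps. The two parts meet with contact orders $\alpha_1,\dots,\alpha_k$, whose least common multiple is $d$. They can be glued to a log map in $\prod\alpha_i/d$ ways, and $\iota_*$ is the pushforward to $M$ averaged over these. The remaining notation is defined in Section 5, where Remark~\ref{rem:statement} compares the display with the one in the arXiv version of \cite{MR}.

The proof in \cite{MR}, like both proofs in \cite{GV}, applies the formula of Graber and Pandharipande \cite{GP} to the whole moduli space. This requires an equivariant embedding, the virtual class of each fixed locus, and its virtual normal bundle. The last two are obtained in \cite{MR} from the deformation theory of log curves and log targets, by comparison with twisted curves. Later general theorems \cite{CKL,AKLPR} remove the need for an embedding, but leave the other two computations to be done.

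We avoid all three steps at the expanded targets. By the concentration theorem, $[M]^{\vir}$ is the pushforward of a unique class $\gamma$ on the fixed locus. Intersect with the virtual divisor on which the \emph{first} node of the target persists. This kills the unexpanded part of $\gamma$ and multiplies the rest by $(w-\psi)/d$. On the other hand, up to finite \'etale covers, the divisor is a fiber product of a space of unexpanded maps and a rubber space on which $T$ acts trivially. So localization on the unexpanded factor determines $\gamma$. Theorem~\ref{thm:1} is not used. We include a brief proof of it in Section 3, which may be skipped.

The ingredients have the following sources. Finding $\gamma$ by a Gysin pullback is the classical method of \cite{EG}, used for virtual classes in \cite{CKL}. The link between relative localization and the degeneration formula appears in the second proof of \cite[Theorem 3.6]{GV}. Splitting along a target node goes back to \cite{Li2}; see also \cite{Katz,AF}, and \cite{Chen} for Kim's spaces. We prove the version we need in full. The universal target comes from \cite{ACW,ACFW,AMW}. Our contribution is the use of the first-node divisor, which maps to $M$ by a monomorphism, in place of the obstruction theory of the fixed loci. Work in progress of Graber on localization for log maps without expansions is described in \cite{GHZ}; it is not used here.

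\section{Logarithmic Stable Maps}

We work over $\CC$, with rational Chow groups. The variety $X$ is smooth and projective, $X$ and $D$ are connected, and $T$ acts nontrivially on $X$ and trivially on $D$.

We first recall the standard description of the targets \cite[\S2.5]{GV}, \cite{ACFW}. Put $\cA=[\mathbb A^1/\Gm]$ and $\cD=B\Gm\subset\cA$. The divisor $D$ defines a smooth $T$-invariant map $X\to\cA$ with $T_{X/\cA}=T_X(-\log D)$. The stack $\cB$ of expansions does not depend on the pair: a family of expansions of $(X,D)$ over $S$ is $W=X\times_\cA\cW$, where $\cW\to\cA\times S$ is an expansion of $(\cA,\cD)$. Locally on $S$, the stack $\cW$ is covered by an open set $S\times\cA$ around the divisor at infinity and an open set $S\times_\cA\cA^2$ around each node. Here $\cA^2\to\cA$ is multiplication. The nodes are ordered, and the first is the one on $X$.

We say that a node \emph{persists} over $S$ if its smoothing parameter is zero. If the first node persists, then
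\[
\cW=(\cA\times S)\cup_{\cD\times S}\cY,\qquad W=(X\times S)\cup_{D\times S}Y,
\]
and giving such a family is equivalent to giving the \emph{rubber target} $\cY$. The stack $\cB^\sim$ of rubber targets is the stack of two-pointed chains $R$ of rational curves. These chains carry a canonical scaling action, $\cY=[R/\Gm]$, and $Y=D\times_\cD\cY$ is the $R$-bundle associated with $N_{D/X}$.

A marked prestable curve $C/S$ and a target $W/S$ have canonical log structures, which include the markings and the divisor at infinity. For a rubber target they include the divisors at both ends. The log structures $\cN^{C/S}$ and $\cN^{W/S}$ on the base have one generator for each node. We write $u,v$ for coordinates at a node of $C$ and $\xi,\eta$ for coordinates at a node of $W$. We use the same letters for their lifts to the log structures, so that the generators are $uv$ and $\xi\eta$.

\begin{definition}\label{def}
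A \emph{log map} over $S$ consists of $C/S$, $W/S$, a locally free log structure $\cN$ on $S$, homomorphisms $s:\cN^{C/S}\to\cN$ and $t:\cN^{W/S}\to\cN$, and a morphism $f:C\to W$ of the resulting log spaces over $(S,\cN)$. The following conditions are imposed at every geometric point of $S$.
\begin{itemize}
\item[(a)] Only markings map to the divisor at infinity, and they have the prescribed contact orders. Only nodes of $C$ map to nodes of $W$. At such a \emph{distinguished} node $q$ we have $f^\flat\xi=au^{\alpha_q}$ and $f^\flat\eta=bv^{\alpha_q}$, for units $a,b$ and an integer $\alpha_q>0$.
\item[(b)] The monoid $\overline{\cN}$ is freely generated by the images of the non-distinguished nodes and one element $e_j$ for each node $j$ of $W$. Let $d_j$ be the least common multiple of the $\alpha_q$ for $q$ over $j$, with $\lcm\emptyset=1$. Then $\bar t$ sends the generator of $j$ to $d_je_j$, and $\bar s$ sends that of $q$ to $(d_j/\alpha_q)e_j$.
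\end{itemize}
The map is \emph{stable} if its geometric fibers have finite automorphism groups.
\end{definition}

This is Kim's definition, in the explicit form of \cite[\S2]{MR}. Conditions (a) and (b) are open on $S$. The stable log maps of type $\Gamma$ form the proper Deligne--Mumford stack $M_\Gamma$. Let $M^\circ_\Gamma\subset M_\Gamma$ be the open substack where $W=X$. Using the targets $Y$, with contact orders at both ends, gives the rubber stack $M^\sim_\Gamma$. In $M^\circ$ and $M^\sim$ we allow disconnected curves, and in $M^\circ$ also the empty curve.

The definition and the rest of this section apply equally to $\cW$ and $\cY$. For these targets $\xi,\eta$ are sections of line bundles, which we trivialize locally on $C$.

Suppose that $\cN,s,t$ and the underlying map $f$ are given. Lifting $f$ to a log morphism is a local problem on $C$. Where $W$ is strict over $S$, there is exactly one lift. At a marking $x$ of contact order $c$, a lift exists exactly when the divisor pulls back to $cx$. It is unique, because an equation of $x$ is not a zero divisor. At the distinguished nodes we need only the persistent case.

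So let $y_1,\dots,y_k$ be persistent nodes of $C$ over a persistent node of $W$. Assume that $f$ sends the two branches $C_1,C_2$ at $y_i$ to the two sides of the target node, and that this node pulls back to $\alpha_iy_i$ on each branch. Put $L_i=T_{y_i}C_1\otimes T_{y_i}C_2$. The tensor product of the two normal bundles of the target node descends to a line bundle $L_0$ on $S$. The leading coefficients of $f$ give isomorphisms
\[
\varphi_i:L_i^{\alpha_i}\longrightarrow L_0 .
\]
Let $d=\lcm(\alpha_i)$. Suppose that $\bar t$ and $\bar s$ send the generators of these nodes to $de$ and $(d/\alpha_i)e$, for a section $e$ of $\overline{\cN}$. The lifts of $e$ to $\cN$ are the trivializations of a line bundle, which we call $L^\vee$. Likewise the generators $\xi\eta$ and $uv$ trivialize $L_0^\vee$ and $L_i^\vee$. On these generators, then, $t$ and $s$ are the duals of isomorphisms
\[
\sigma_0:L^d\longrightarrow L_0,\qquad \sigma_i:L^{d/\alpha_i}\longrightarrow L_i .
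\]

\begin{lem}\label{lem:node}
Near $y_i$, the map $f$ lifts to a log morphism over $(S,\cN)$ if and only if
\begin{equation}\label{eq:root}
\varphi_i\circ\sigma_i^{\alpha_i}=\sigma_0 .
\end{equation}
The lift is unique, and has the form required in Definition~\ref{def}(a).
\end{lem}

\begin{proof}
Drop the index $i$. Write $f^*\xi=a_1u^\alpha$ on $C_1$ and $f^*\eta=b_2v^\alpha$ on $C_2$, and write $t(\xi\eta)=\lambda\,s(uv)^\alpha$ with $\lambda\in\OO_S^*$. Then \eqref{eq:root} says that $a_1(y)b_2(y)=\lambda$.

A log lift is a pair of sections $f^\flat\xi,f^\flat\eta$ of the log structure of $C$ which lie over $f^*\xi,f^*\eta$ and have product $t(\xi\eta)$. The section $f^\flat\xi$ must be invertible on $C_1\smallsetminus y$ and vanish to order $\alpha$ at $y$. Hence it equals $au^\alpha$ for a unit $a$. Similarly $f^\flat\eta=bv^\alpha$. The conditions on the units are
\[
a|_{C_1}=a_1,\qquad b|_{C_2}=b_2,\qquad ab=\lambda .
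\]
They force $a|_{C_2}=\lambda/b_2$ and $b|_{C_1}=\lambda/a_1$. These restrictions glue along $y$ exactly when $a_1(y)b_2(y)=\lambda$.
\end{proof}

The next lemma is a version in families of the count in \cite[Remark 6.3.1]{Kim}.

\begin{lem}\label{lem:roots}
Given $L_0,\dots,L_k$ and the $\varphi_i$, the stack of tuples $(L,\sigma_0,\dots,\sigma_k)$ satisfying \eqref{eq:root} for all $i$ is a finite \'etale $S$-scheme of degree $\prod\alpha_i/d$.
\end{lem}

\begin{proof}
\'Etale locally, trivialize $L_0,\dots,L_k$ so that every $\varphi_i=1$. Then trivialize $L$ so that $\sigma_0=1$. The latter choice is unique up to $\mu_d$, and \eqref{eq:root} becomes $\sigma_i\in\mu_{\alpha_i}$. The stack is therefore $S\times[(\prod\mu_{\alpha_i})/\mu_d]$, where $\zeta\in\mu_d$ acts by $(\zeta^{d/\alpha_i})_i$. This action is free because $d=\lcm(\alpha_i)$.
\end{proof}

\section{Equivariant Embedding}

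Let $\Theta:M\to\mathcal M_\Gamma(X,D)$ be the forgetful map to Li's space. The reduction of the following theorem to the finiteness of $\Theta$ is that of \cite{MR}, where the idea is attributed to Vistoli. We use an ample line bundle in place of their argument with the resolution property.

\begin{thm}\label{thm:1}
$M$ is a global quotient, and it has a $T$-equivariant immersion into a smooth Deligne--Mumford stack.
\end{thm}

\begin{proof}
Over a geometric point all nodes persist, and $\cN$ is a sum of log structures of rank one. The summands of the non-distinguished nodes are identified by $s$ with those of $\cN^{C/S}$. By Lemma~\ref{lem:node}, a geometric fiber of $\Theta$ is thus the product, over the target nodes, of the finite sets in Lemma~\ref{lem:roots}. So $\Theta$ is representable and quasi-finite. Both stacks are proper, so $\Theta$ is finite.

By \cite[\S2.6]{GV}, we have $\mathcal M_\Gamma(X,D)=[V/H]$ equivariantly, where $H$ is reductive and $V$ is a quasi-projective $H\times T$-scheme with a linearized ample line bundle. Hence $M=[V'/H]$ for an $H\times T$-scheme $V'$ finite over $V$. The pullback of the line bundle to $V'$ is ample and linearized. A power of it gives an equivariant immersion $V'\to\PP^r$ \cite[Chapter 1, \S3]{GIT}. The image lies in the invariant open set $U$ of points with finite $H$-stabilizer, and $M\to[U/H]$ is the required immersion.
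\end{proof}

\section{The Obstruction Theory}

Let $\fS$ be a smooth algebraic stack carrying a prestable curve $\pi:C\to\fS$ and a map $C\to\cA$. Write $\fS(X)$ for the stack of lifts $g:C\to X$ of this map. As a space of sections of the smooth morphism $C\times_\cA X\to C$, it has the usual perfect obstruction theory
\begin{equation}\label{eq:pot}
(R\pi_*g^*T_{X/\cA})^\vee\longrightarrow \mathbb L_{\fS(X)/\fS}.
\end{equation}
The torus acts on $\fS(X)$ over $\fS$, and \eqref{eq:pot} is equivariant and commutes with base change in $\fS$. If $\nu:\fS'\to\fS$ is a morphism of smooth stacks which is flat or a regular local immersion, then \cite[Proposition 7.2]{BF} gives
\begin{equation}\label{eq:bc}
\nu^![\fS(X)]^{\vir}=[\fS'(X)]^{\vir}.
\end{equation}
We use these classes only on open Deligne--Mumford substacks of finite type. No global resolutions are needed for them, by \cite{Kre}.

Let $\MB$ be the stack of the data $(C,W,\cN,s,t)$ of Definition~\ref{def}, without the map. It is log smooth with locally free log structure. So it is smooth, and on a smooth chart the generators of $\overline{\cN}$ lift to part of a system of coordinates. Kim's virtual class is defined by the obstruction theory $(R\pi_*f^*T^{\log}_W)^\vee$ relative to $\MB$ \cite[\S7]{Kim}. The rubber class is defined in the same way, relative to the analogous stack $\MB^\sim$.

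Let $\fK$, $\fK^\circ$ and $\fK^\sim$ be the stacks of all log maps, stable or not, to the targets $\cW$, $\cA$ and $\cY$ respectively. The following description is essentially that of \cite{AMW}. For the \'etaleness, compare \cite{AW}.

\begin{lem}\label{lem:univ}
The maps $\fK\to\MB$ and $\fK^\sim\to\MB^\sim$ are representable and \'etale. For fixed discrete data, $M$, $M^\circ$ and $M^\sim$ are the open substacks of $\fK(X)$, $\fK^\circ(X)$ and $\fK^\sim(X)$ where the automorphism groups are finite. Their virtual classes are given by \eqref{eq:pot}.
\end{lem}

\begin{proof}
Fix $S\to\MB$. A log morphism over $S$ to $S\times\cA$ is a section of the characteristic sheaf of the source. A log morphism to $S\times_\cA\cA^2$ is a pair of sections with prescribed sum. So log morphisms to $\cW$ form a sheaf of sets on the \'etale site of $C$, whose formation commutes with base change in $S$. By proper base change \cite[XII, 5.1]{SGA4}, the same holds for its direct image on $S$. That direct image is therefore represented by an algebraic space \'etale over $S$. Conditions (a) and (b) cut out an open subspace, so $\fK\to\MB$ is representable and \'etale.

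Since $W=X\times_\cA\cW$ is strict over $\cW$, a log map to $W$ is a log map to $\cW$ together with a lift of $C\to\cA$ to $X$. Also $T^{\log}_W=T_{W/\cW}$ is the pullback of $T_{X/\cA}$. As $\fK\to\MB$ is \'etale, the deformation problems over $\fK$ and over $\MB$ coincide. Both obstruction theories are given by the torsor of local extensions of the map, so they agree. The rubber case is identical.
\end{proof}

For contact orders $\alpha_1,\dots,\alpha_k$, consider the maps in $\fK^\circ$ which meet $\cD$ at markings $y_1,\dots,y_k$ with these orders. Consider also the maps in $\fK^\sim$ which meet the initial divisor $\cD\subset\cY$ in the same way. Let
\[
\fP=\coprod\ \fK^\circ\times_{\cD^k}\fK^\sim ,
\]
where the union is over all $k\ge0$, all $\alpha_i$, and all distributions of the other markings between the two factors. Each piece is a $\Gm^k$-torsor over the product of its factors, so $\fP$ is smooth. It carries the glued curve $C=C_1\cup C_2$ and a glued map $C\to\cW\to\cA$. Thus, for matching discrete data $\Gamma_1,\Gamma_2$, the stack
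\[
P_{\Gamma_1,\Gamma_2}=M^\circ_{\Gamma_1}\times_{D^k}M^\sim_{\Gamma_2}
\]
is open in $\fP(X)$, and \eqref{eq:pot} gives it a virtual class. Let $\Delta:D^k\to D^{2k}$ be the diagonal.

\begin{lem}\label{lem:edge}
$[P_{\Gamma_1,\Gamma_2}]^{\vir}=\Delta^!\bigl([M^\circ_{\Gamma_1}]^{\vir}\times[M^\sim_{\Gamma_2}]^{\vir}\bigr)$.
\end{lem}

\begin{proof}
This is Behrend's argument for cutting edges \cite{Beh}. Factor $\Delta$ as
\[
D^k\xrightarrow{\ \delta\ }(D\times_\cD D)^k\xrightarrow{\ p\ }D^{2k}.
\]
The map $p$ is a $\Gm^k$-torsor. The map $\delta$ is a regular embedding, whose normal bundle is the sum of $k$ copies of $T_{D/\cD}=T_{X/\cA}|_D$, one from each factor.

The pullback $Q$ of $M^\circ_{\Gamma_1}\times M^\sim_{\Gamma_2}$ along $p$ is also its base change to $\fP$. By \eqref{eq:bc}, the class $[Q]^{\vir}$ is the flat pullback of the product of the virtual classes. The pullback of $Q$ along $\delta$ is $P_{\Gamma_1,\Gamma_2}$. On it, the normalization sequence of $C$ gives a distinguished triangle
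\[
R\pi_*g^*T_{X/\cA}\longrightarrow\bigoplus_{j=1,2}R\pi_{j*}g_j^*T_{X/\cA}\longrightarrow\bigoplus_{i=1}^k g(y_i)^*T_{X/\cA}.
\]
The construction \eqref{eq:pot} is functorial for restriction to $C_1$, $C_2$ and the $y_i$. The dual triangle therefore maps to the triangle of cotangent complexes of $P_{\Gamma_1,\Gamma_2}\to Q\to\fP$. That is, the two obstruction theories are compatible over $\delta$. By \cite[Proposition 7.5]{BF}, we get $[P_{\Gamma_1,\Gamma_2}]^{\vir}=\delta^![Q]^{\vir}$.
\end{proof}

\section{The Virtual Localization Formula}

\subsection{Concentration and Graber--Pandharipande localization}

Write $A^T_*(-)_{\mathrm{loc}}$ for the equivariant Chow group with the generator of $A_T^*(\mathrm{pt})$ inverted. We use two general theorems about a separated Deligne--Mumford stack $V$ of finite type with a $T$-action.

\smallskip
\noindent\emph{Concentration} \cite[\S5.3, Theorem 5.3.5]{Kre}. After $T$ is replaced by a finite cover, it acts trivially on the reduced fixed locus $V^T$. Pushforward is an isomorphism $A^T_*(V^T)_{\mathrm{loc}}\to A^T_*(V)_{\mathrm{loc}}$.

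\smallskip
\noindent\emph{Virtual localization} \cite{GP}. Suppose that $V$ has an equivariant immersion into a smooth Deligne--Mumford stack, and an equivariant perfect obstruction theory with a global resolution. Along the fixed locus, the fixed part of the obstruction theory defines a class $[V^T]^{\vir}$, and the moving part defines the virtual normal bundle $N^{\vir}$. Then $[V]^{\vir}$ is the pushforward of $[V^T]^{\vir}/e(N^{\vir})$.

\smallskip
We apply the second theorem only to $M^\circ_\Gamma$. There $\cN=\cN^{C/S}$, and the log morphism is determined by the underlying map. So $M^\circ_\Gamma$ is the locally closed substack of the space of ordinary stable maps where no component maps into $D$ and $f^*D$ is the prescribed sum of markings. By \cite[Appendix A]{GP}, the space of ordinary stable maps is the quotient of a quasi-projective scheme with an ample bundle linearized for both the group and $T$. This supplies the immersion and the resolution.

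By definition, $M^{\simp}_\Gamma$ is the fixed locus of $M_\Gamma^\circ$, and $N_\Gamma$ is its virtual normal bundle. Omitting the pushforward from the notation, we have
\begin{equation}\label{eq:GP}
[M^\circ_\Gamma]^{\vir}=\frac{[M^{\simp}_\Gamma]^{\vir}}{e(N_\Gamma)}\qquad\text{in }A^T_*(M^\circ_\Gamma)_{\mathrm{loc}}.
\end{equation}

\subsection{The first-node divisor in terms of known stacks}

\begin{definition}
Let $\nu:\fZ\to\fK$ be the inclusion of the full substack of families with the following properties: every geometric fiber has an expanded target, the generators belonging to the first nodes form a section $e$ of $\overline{\cN}$, and the local lifts of $e$ map to zero in $\OO_S$. Put $Z=M\times_\fK\fZ$.
\end{definition}

On a small smooth chart $U$ of $\fK$, let $z_1,\dots,z_n$ be the coordinates which lift the generators of the target nodes, in order. Then
\begin{equation}\label{eq:chart}
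U\times_\fK\fZ=\coprod_{j=1}^n\{z_j=0,\ z_1\cdots z_{j-1}\neq0\}.
\end{equation}
Thus $\fZ$ is smooth, and $\nu$ is a monomorphism of finite type and a regular local immersion of codimension one. Its normal bundle is the line bundle $L$ attached to $e$ in Section 2.

Consider a family in $\fZ$. By Definition~\ref{def}(b), the smoothing parameters of the first target node and of all nodes of $C$ above it are units times positive powers of the image of a lift of $e$. So they vanish. The nodes of $C$ above the first target node therefore form a finite \'etale cover of the base. Let $\fG\to\fZ$ be the stack of their orderings $y_1,\dots,y_k$. It is an $S_k$-torsor over the part of $\fZ$ with $k$ such nodes.

\begin{lem}\label{lem:cut}
Cutting at the first node defines a finite \'etale morphism $\rho:\fG\to\fP$ of degree $\prod\alpha_i/d$. It preserves the curve $C$ and its map to $\cA$, and $L^d\cong\rho^*L_0$.
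\end{lem}

\begin{proof}
Take a family in $\fG$ over $S$. Normalizing at the $y_i$ separates $C$ into curves $C_1$ and $C_2$. By the equations in Definition~\ref{def}(a), they map to $\cA\times S$ and $\cY$, and $\cD$ pulls back to $\sum\alpha_iy_i$ on each.

The generators of $\overline{\cN}$ fall into three classes: the generator $e$, those of the nodes of $C_1$, and the rest. Under generization a generator either dies or stays in its class. Hence
\[
\cN=\cN_0\oplus\cN_1\oplus\cN_2,
\]
with sums taken over $\OO_S^*$, and $\cN_0$ is equivalent to the line bundle $L$. By Definition~\ref{def}(b), giving $s$ and $t$ amounts to giving the isomorphisms $\sigma_0,\dots,\sigma_k$ and homomorphisms
\[
\cN^{C_1/S}\to\cN_1,\qquad \cN^{C_2/S}\to\cN_2,\qquad \cN^{\cY/S}\to\cN_2 .
\]

On $C_j\smallsetminus\{y_1,\dots,y_k\}$, the log structures of source and target are obtained from those over $(S,\cN_j)$ by adding the other two summands of $\cN$. Moreover $f^\flat$ sends the coordinates of the target to units times powers of coordinates of the curve. On this open set, $f$ is therefore the base change of a unique log morphism $f_j$ over $(S,\cN_j)$. It extends uniquely across the new markings $y_i$, because $\cD$ pulls back to $\sum\alpha_iy_i$. The maps $f_1,f_2$ inherit conditions (a) and (b). This defines $\rho$.

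Conversely, fix an $S$-point $(f_1,f_2)$ of $\fP$. It determines $C$, $\cW$ and the underlying glued map. A choice of $(L,\sigma_0,\dots,\sigma_k)$ determines $\cN$, $s$ and $t$ as above, and base change determines the log morphism away from the $y_i$. By Lemma~\ref{lem:node}, a log lift near the $y_i$ exists exactly when \eqref{eq:root} holds, and it is unique. The lifts agree on the punctured neighborhoods of the $y_i$, since the target is strict over $S$ there. The result satisfies (a) and (b), and the two constructions are mutually inverse. So $\fG\times_\fP S$ is the scheme of Lemma~\ref{lem:roots}, and $\sigma_0$ is the asserted isomorphism.
\end{proof}

A \emph{splitting} $(\Gamma_1,\Gamma_2)$ of $\Gamma$ consists of discrete data for $f_1$ and $f_2$ which glue to $\Gamma$. It records the genus, class and markings of each connected component, together with the $\alpha_i$. The curve $C_1$ may be empty. The group $S_k$ acts on splittings by relabeling the $y_i$, and $\Aut(\Gamma_1,\Gamma_2)$ is the stabilizer. Sums over splittings run over one representative of each orbit. Put
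\[
G_{\Gamma_1,\Gamma_2}=P_{\Gamma_1,\Gamma_2}\times_\fP\fG\ \subset\ \fG(X).
\]
The maps $\fP(X)\leftarrow\fG(X)\to\fZ(X)$ are finite \'etale. So a glued map has finite automorphism group exactly when both of its parts do. We obtain equivariant finite \'etale maps
\[
P_{\Gamma_1,\Gamma_2}\xleftarrow{\ \rho\ }G_{\Gamma_1,\Gamma_2}\xrightarrow{\ \gl\ }Z,
\]
and $Z$ is the disjoint union of the quotients $[G_{\Gamma_1,\Gamma_2}/\Aut(\Gamma_1,\Gamma_2)]$. Apply \eqref{eq:bc} to $\nu$, to $\fG\to\fZ$ and to $\rho$, and then use Lemma~\ref{lem:edge}. This gives the following.

\begin{cor}\label{cor:split}
In $A^T_*(Z)$,
\[
\nu^![M]^{\vir}=\sum_{\Gamma_1,\Gamma_2}
\frac{\gl_*\rho^*\Delta^!\bigl([M^\circ_{\Gamma_1}]^{\vir}\times[M^\sim_{\Gamma_2}]^{\vir}\bigr)}{|\Aut(\Gamma_1,\Gamma_2)|}.
\]
\end{cor}

\subsection{Types of fixed loci}

Let $w\in A^1_T(\mathrm{pt})$ be the weight of $T$ on $N_{D/X}$. It is nonzero, since the action on $X$ is nontrivial. Let $\psi$ be the first Chern class of $L_0^\vee$ on $\cB^\sim$. This is the cotangent line at the initial point of the chain, as in \cite[\S2.5]{GV}.

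\begin{lem}\label{lem:weight}
The action of $T$ on $M^\sim_{\Gamma_2}$ is trivial, and its equivariant virtual class is the ordinary one. On $G_{\Gamma_1,\Gamma_2}$ we have $c_1^T(L)=(w-\psi)/d$.
\end{lem}

\begin{proof}
An element of $T$ acts on $W=X\times_\cA\cW=X\cup_DY$ through $X$. On the bundle $Y$ this is a scaling of the chain $R$, which is an automorphism in $\cB^\sim$. The scaling acts inversely on the two branches at each node of $R$, hence trivially on $\cN^{Y/S}$. After composing with its inverse, $T$ acts as given on $X$ and as the identity on $Y$.

This trivializes the action on $M^\sim_{\Gamma_2}$, on its universal curve and on the map to $D$. The action on the obstruction theory is also trivial, because $T_X(-\log D)|_D$ is an extension of $T_D$ by $\OO_D$. Finally, $T$ now acts on $L_0=N_{D/X}\otimes N_{D/Y}$ through the first factor only. So $c_1^T(L_0)=w-\psi$, and $L^d\cong\rho^*L_0$ gives the last claim.
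\end{proof}

Let $F$ be the reduced fixed locus of $M$. Following \cite{GV,MR}, call a point of $F$ \emph{simple} if its target is $X$, and \emph{composite} otherwise. The simple points form an open substack $F^{\simp}$, which is the reduction of $M^{\simp}_\Gamma$. Let $F^{\comp}$ be its complement.

\begin{lem}\label{lem:fixed}
The substack $F^{\comp}$ is open and closed in $F$, and $F\times_MZ=F^{\comp}$. In particular $F^{\comp}$ is the reduced fixed locus of $Z$.
\end{lem}

\begin{proof}
Replace $T$ by a finite cover, so that $[F/T]=F\times BT$. Let $f$ be a composite point. It lifts to $Z$, and the lift is fixed because $Z\to M$ is an equivariant monomorphism. By Lemma~\ref{lem:weight}, the bundle $L$ has nonzero weight there.

On a connected \'etale neighborhood $S$ of $f$ in $F$, the generator of the first node of $f$ extends to a section of $\overline{\cN}$. This defines a line bundle extending $L|_f$, with a section given by $z_1$ in a chart \eqref{eq:chart} centered at $f$. Since $M\to\fK$ is invariant, $\cN$ descends to $S\times BT$. Since $T$ is connected, it acts trivially on $\overline{\cN}$. So the line bundle is equivariant and its section is invariant. The weight is constant on $S$ and nonzero, so the section is zero.

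By \eqref{eq:chart}, a neighborhood of $f$ in $F$ therefore factors through $\fZ$. This shows that $F^{\comp}$ is open. The local factorizations glue because $\nu$ is a monomorphism, and for the same reason $F^{\comp}\times_MZ=F^{\comp}$. Finally, $F^{\simp}\times_MZ$ is empty.
\end{proof}

\subsection{The formula}

As in \cite{MR}, put
\[
[M^{\simp}_{\Gamma_1}\times_{D^k}M^\sim_{\Gamma_2}]^{\vir}=\Delta^!\bigl([M^{\simp}_{\Gamma_1}]^{\vir}\times[M^\sim_{\Gamma_2}]^{\vir}\bigr).
\]
Classes on this fiber product are sent to $F^{\comp}$, and then to $M$, by averaging over the gluings:
\[
\iota_*=\frac{1}{\deg\rho}\,\gl_*\rho^*=\frac{d}{\prod\alpha_i}\,\gl_*\rho^* .
\]

\begin{thm}[Log Virtual Localization]\label{thm:2}
In $A^T_*(M)_{\mathrm{loc}}$,
\[
[M]^{\vir}=\frac{[M^{\simp}_\Gamma]^{\vir}}{e(N_\Gamma)}
+\sum_{\Gamma_1,\Gamma_2}\frac{\prod\alpha_i}{d}\;\iota_*
\frac{[M^{\simp}_{\Gamma_1}\times_{D^k}M^\sim_{\Gamma_2}]^{\vir}}
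{|\Aut(\Gamma_1,\Gamma_2)|\,\bigl(\frac{w-\psi}{d}\bigr)\,e(N_{\Gamma_1})}.
\]
\end{thm}

\begin{proof}
By concentration and Lemma~\ref{lem:fixed}, the class $[M]^{\vir}$ is the pushforward of $\gamma^{\simp}+\gamma^{\comp}$, for unique localized classes on $F^{\simp}$ and $F^{\comp}$. Restrict to $M^\circ_\Gamma$. Then \eqref{eq:GP} and concentration for $M^\circ_\Gamma$ give
\[
\gamma^{\simp}=[M^{\simp}_\Gamma]^{\vir}/e(N_\Gamma).
\]

To find $\gamma^{\comp}$, apply $\nu^!$, which commutes with proper pushforward. By Lemma~\ref{lem:fixed}, the base change of $\nu$ to $F^{\simp}$ is empty, and its base change to $F^{\comp}$ is an isomorphism. Let $j:F^{\comp}\to Z$ be the inclusion. The excess intersection formula gives
\[
\nu^![M]^{\vir}=j_*\bigl(c_1^T(L)\cap\gamma^{\comp}\bigr).
\]
On the other hand, substitute \eqref{eq:GP} for $[M^\circ_{\Gamma_1}]^{\vir}$ in Corollary~\ref{cor:split}. The operations $\Delta^!$ and $\rho^*$ commute with proper pushforward and with Chern classes, so
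\[
\nu^![M]^{\vir}=j_*\sum_{\Gamma_1,\Gamma_2}\gl_*\rho^*
\frac{[M^{\simp}_{\Gamma_1}\times_{D^k}M^\sim_{\Gamma_2}]^{\vir}}{|\Aut(\Gamma_1,\Gamma_2)|\,e(N_{\Gamma_1})}.
\]
By concentration for $Z$, we may cancel $j_*$. The operator $c_1^T(L)$ is invertible on $A^T_*(F^{\comp})_{\mathrm{loc}}$, since on each component it is a nonzero weight plus a nilpotent operator. By Lemma~\ref{lem:weight}, its pullback under $\gl$ is $(w-\psi)/d$. The projection formula now gives
\[
\gamma^{\comp}=\sum_{\Gamma_1,\Gamma_2}\gl_*\rho^*
\frac{[M^{\simp}_{\Gamma_1}\times_{D^k}M^\sim_{\Gamma_2}]^{\vir}}
{|\Aut(\Gamma_1,\Gamma_2)|\,\bigl(\frac{w-\psi}{d}\bigr)\,e(N_{\Gamma_1})}.
\]
Since $\gl_*\rho^*=(\prod\alpha_i/d)\,\iota_*$, this proves the theorem.
\end{proof}

\begin{remark}\label{rem:statement}
Our display differs from the one in the arXiv version of \cite{MR} in three ways.
\begin{itemize}
\item[(i)] The first term is printed there without the denominator $e(N_\Gamma)$, which is needed. For genus zero maps of degree one to $(\PP^1,\infty)$ with one ordinary marking, $M=\PP^1$, and integrating the formula gives $0=-1/w+1/w$.
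\item[(ii)] The map $\iota_*$ is implicit there, and the factor $\prod\alpha_i/d$ arises from a sum over the gluings. The operator $\gl_*\rho^*$ is that sum. We write it in this form because the cover $\rho$ can be nontrivial. For example, if $f_1$ consists of two copies of $z\mapsto z^2$, the deck transformation of one copy exchanges the two sheets.
\item[(iii)] A splitting there records only the total genus, class and markings on each side, and $\Aut$ is the stabilizer of $(\alpha_1,\dots,\alpha_k)$. The sums agree: in either convention one is summing over all labeled splittings with weight $1/k!$.
\end{itemize}
\end{remark}

Gluing the underlying maps defines a morphism $\gl':P_{\Gamma_1,\Gamma_2}\to\mathcal M_\Gamma(X,D)$ with $\Theta\circ\gl=\gl'\circ\rho$. Hence $\Theta_*\iota_*=\gl'_*$, and Theorem~\ref{thm:2} has the following consequence.

\begin{cor}
In the localized equivariant Chow group of Li's space,
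\[
\Theta_*[M]^{\vir}=\frac{[M^{\simp}_\Gamma]^{\vir}}{e(N_\Gamma)}
+\sum_{\Gamma_1,\Gamma_2}\frac{\prod\alpha_i}{|\Aut(\Gamma_1,\Gamma_2)|}\;\gl'_*
\frac{[M^{\simp}_{\Gamma_1}\times_{D^k}M^\sim_{\Gamma_2}]^{\vir}}{(w-\psi)\,e(N_{\Gamma_1})}.
\]
\end{cor}

As observed in \cite{MR}, this becomes \cite[Theorem 3.6]{GV} once Li's virtual classes are identified with the pushforwards of Kim's. That identification is the comparison theorem of \cite{AMW}, in its equivariant and rubber forms, which we do not reprove. It plays no part in the proof of Theorem~\ref{thm:2}.

\end{document}
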